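\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\SF}{\mathcal{SF}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The growth threshold for sequences with squarefree translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence $A=\{a_1<a_2<\dots\}$ is admissible if it misses a residue class modulo $p^2$ for every prime $p$. It has Erd\H{o}s' property $Q$ if there are infinitely many $n$ such that $n+a$ is squarefree for every $a\in A$ below $n$. We show that the rate of growth which forces an admissible sequence to have property $Q$ is $\exp(\Theta(\sqrt j))$: the condition $a_j\ge\exp(C\sqrt j)$ suffices when $C>16/3$, and does not suffice when $C<2$. Van Doorn and Tao had placed this threshold between $\exp(c\sqrt{j/\log j})$ and $\exp(Cj/\log j)$. We also construct an infinite sequence with squarefree pairwise sums that has $\gg(\log N\log\log N)^2$ terms up to $N$, which exceeds Konyagin's bound for finite sets, and we improve the lower bound for the largest admissible subset of an interval.
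\end{abstract}

\maketitle

\section{Introduction}

Among the problems that Erd\H{o}s collected in \cite{ER81} is a group of questions on how the translates of a sequence can meet the set $\SF$ of squarefree natural numbers. This set has density $6/\pi^2$, and Walfisz \cite{walfisz} proved that
\begin{equation}\label{sfx}
|\SF\cap[x]|=\frac6{\pi^2}x+O\left(\sqrt x\exp\left(-c(\log x)^{3/5}(\log\log x)^{-1/5}\right)\right)
\end{equation}
for some $c>0$. Van Doorn and Tao \cite{vDT} recently settled several of these questions. Their results on growth rates left gaps, which are the subject of this paper. We need three of the notions studied there.

\begin{definition}
Let $A$ be a set of natural numbers.
\begin{itemize}
\item $A$ is \emph{admissible} if, for every prime $p$, some residue class modulo $p^2$ is disjoint from $A$.
\item $A$ has \emph{property $Q$} if there are infinitely many $n$ such that $n+a\in\SF$ whenever $a\in A$ and $a<n$.
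\item $A$ has \emph{squarefree sums} if $A+A\subset\SF$.
\end{itemize}
\end{definition}

\subsection{Property \texorpdfstring{$Q$}{Q}}

Admissibility is necessary for property $Q$. Erd\H{o}s \cite[p.\,179]{ER81} observed that the property then holds ``if $A$ increases sufficiently fast'', without giving a rate. Van Doorn and Tao showed that $a_j\ge\exp(Cj/\log j)$ for infinitely many $j$ is fast enough, while $a_j\ge\exp(c\sqrt{j/\log j})$ for all large $j$ is not \cite[Theorems 4 and 6]{vDT}. Our main results, Theorems \ref{suff} and \ref{counter}, improve both bounds so that they match up to the constant in the exponent.

\begin{theorem}[Growth that forces $Q$]\label{suff}
Let $C>16/3$. Every admissible sequence $A=\{a_1<a_2<\dots\}$ with $a_j\ge\exp(C\sqrt j)$ for infinitely many $j$ has property $Q$.
\end{theorem}

Erd\H{o}s also claimed that the translates can be found between consecutive terms. The following strengthens \cite[Theorem 5]{vDT}.

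\begin{theorem}[Translates between consecutive terms]\label{suff-reg}
Let $A=\{a_1<a_2<\dots\}$ be admissible, with $a_j\ge\exp(6\sqrt j)$ and $a_{j+1}\ge a_j+a_j^{9/10}$ for all large $j$. Then for every large $j$ there is an integer $n$ with $a_j<n<a_{j+1}$ such that $n+a_1,\dots,n+a_j$ are all squarefree.
\end{theorem}

\begin{theorem}[Growth that does not force $Q$]\label{counter}
For every $c<2$ there is an infinite sequence $A=\{a_1<a_2<\dots\}\subset\SF$, necessarily admissible, which fails to have property $Q$ and satisfies $a_j\ge\exp(c\sqrt j)$ for all $j$.
\end{theorem}

These theorems are proved in Section \ref{Q-sec}. For the first two we follow \cite{vDT} in treating small primes by a congruence and large primes by a union bound. The primes in between are handled by a form of Selberg's lower bound sieve \cite{selberg}. We use it beyond the range in which its error terms can be estimated one at a time, with the help of the Johnson bound from coding theory (see \cite{GSS} for the case of Chinese remainder codes). This step was suggested by the use of list decoding in \cite{CT}, and by the passage from list decoding to unique decoding of random errors in \cite{PSW}.

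For Theorem \ref{counter} we use the obstruction found in \cite{vDT}: a set that occupies all non-zero classes modulo $p^2$ forces $p^2\mid n$. The new point is to occupy these classes, for all large $p$ at once, with almost no repetition.

\begin{remark}
We have not determined the best constant, which lies in $[2,16/3]$. We expect it to be $2$, since the product of the local densities of suitable translates of an admissible $k$-element set is at least $\exp(-(2+o(1))\sqrt k)$. This is only a heuristic. Its finite form says that if $k$ is large and $x\ge\exp((2+\eps)\sqrt k)$, then every admissible $B\subset[x]$ with $|B|\le k$ satisfies $n+B\subset\SF$ for some $n\in[x]$.

That statement contains a difficult problem. Let $W=\prod_{p\le y}p^2$, and let $b\in[W]$ be non-zero modulo each of these $p^2$. By the Chinese remainder theorem, $b$ lies in an admissible set $B\subset[W]$ with $|B|<y^2$ that occupies exactly the non-zero classes modulo each of them. Any suitable $n$ is then a multiple of $W$. So the class $b\pmod W$ would contain a squarefree number below $W^{1+\eps}$, which as far as we know is open (compare \cite{HB}).
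\end{remark}

\subsection{Squarefree sums}

Erd\H{o}s \cite[p.\,179]{ER81} asked how slowly an infinite sequence with squarefree sums can grow. For finite sets, Erd\H{o}s and S\'ark\"ozy \cite{ES} found a subset of $[N]$ with squarefree sums and $\gg\log N$ elements. Konyagin \cite{konyagin} raised this to $\gg\log^2N\log\log N$, and proved the upper bound $N^{11/15+o(1)}$. Van Doorn and Tao obtained an infinite sequence with $a_j\le\exp(O(j/\log j))$, and suggested that Konyagin's lower bound should be attainable by an infinite sequence. In Section \ref{sums-sec} we exceed that bound by a factor of $\log\log N$.

\begin{theorem}\label{sums}
There is an infinite sequence $A=\{a_1<a_2<\dots\}$ with squarefree sums such that
$$|A\cap[N]|\gg(\log N\log\log N)^2$$
for all large $N$. Equivalently, $a_j\le\exp(O(\sqrt j/\log j))$ for all large $j$.
\end{theorem}

The proof is a random greedy construction with reweighting, in the tradition of the R\"odl nibble as it is used in \cite{FGKMT}. The device of confining $A$ to half of the classes modulo $p^2$ goes back to a remark in \cite[pp.\,179--180]{ER81}.

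\subsection{The size of admissible sets}

Let $A(x)$ be the largest size of an admissible subset of $[x]$. Erd\H{o}s \cite[p.\,180]{ER81} asked for accurate estimates of this function, and \cite[Theorem 9]{vDT} gives $A(x)-\frac6{\pi^2}x\gg\sqrt x/\log x$. In Section \ref{admis-sec} we adapt an idea of Hensley and Richards \cite{HR} to obtain more.

\begin{theorem}\label{admis}
For all large $x$,
$$A(x)-\frac6{\pi^2}x\gg\sqrt{\frac{x}{\log x\log\log x}}.$$
\end{theorem}

\subsection{Notation}

The letter $p$ always denotes a prime, and $\omega(d)$ is the number of primes dividing $d$. We put $[x]=\{n\in\N:n\le x\}$ and $e(\alpha)=e^{2\pi i\alpha}$, and write $\|\alpha\|$ for the distance from $\alpha$ to the nearest integer. Constants implied by $O$, $\ll$ and $\asymp$ are absolute unless a subscript says otherwise. The rate of decay in $o(\cdot)$, and the meaning of ``large'', may depend on fixed parameters such as $\eps$ and $\eta$.

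\section{Basic estimates}

The prime number theorem and partial summation give, as $y\to\infty$,
\begin{equation}\label{pnt}
\prod_{p\le y}p^2=e^{(2+o(1))y},\qquad\sum_{p>y}\frac1{p^2}\ll\frac1{y\log y},
\end{equation}
and, for fixed $m>1$ and $0\le\sigma=o(1/\log y)$,
\begin{equation}\label{plog}
\sum_{p>y}\frac{p^\sigma\log p}{p^m}=\frac{1+o(1)}{(m-1)y^{m-1}}.
\end{equation}
By the union bound,
\begin{equation}\label{bigsq}
|\{n\in[X]:p^2\mid n\text{ for some }p>z\}|\ll X/z.
\end{equation}
Finally, if $V$ is a finite arithmetic progression whose common difference is coprime to $q$, then for every $r$,
\begin{equation}\label{ap}
\frac{|V|}q-1\le|\{n\in V:n\equiv r\ (\mathrm{mod}\ q)\}|\le\frac{|V|}q+1.
\end{equation}

\section{Property \texorpdfstring{$Q$}{Q}}\label{Q-sec}

\subsection{Rapidly growing sequences}

Theorems \ref{suff} and \ref{suff-reg} rest on the following finite statement.

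\begin{proposition}[Finding a translate]\label{key}
Let $0<\eps<1$, and let $k$ be a large integer. Let $B\subset[x]$ be admissible with $|B|\le k$, and let $I\subset[x]$ consist of $H$ consecutive integers, where
$$H\ge\max\left(e^{(16/3+\eps)\sqrt k},\ \sqrt x\,e^{(2+\eps)\sqrt k}\right).$$
Then $n+B\subset\SF$ for some $n\in I$.
\end{proposition}

To deduce the theorems, take $k=j$, $B=\{a_1,\dots,a_j\}$ and $\eps$ small. For Theorem \ref{suff}, let $j$ be large with $a_j\ge\exp(C\sqrt j)$, and take $x=a_j$ and $I=\N\cap(x/2,x]$. Every element of $A$ below the resulting $n$ belongs to $B$, and $n\to\infty$ with $j$. For Theorem \ref{suff-reg}, take $x=2a_j$ and $I=\N\cap(a_j,a_j+a_j^{9/10})$. The hypothesis on $H$ holds because $6\cdot\frac9{10}>\frac{16}3$ and $6(\frac9{10}-\frac12)>2$.

Proposition \ref{key} in turn follows from a sieve estimate that allows arbitrary residue classes.

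\begin{proposition}[Sieving the intermediate primes]\label{sieve}
Fix $0<\eta\le1/30$, let $k$ be a large integer, and let $\cP$ be the set of primes with $(1+\eta)\sqrt k<p\le e^{\eta\sqrt k}$. Suppose that $k$ residue classes modulo $p^2$ are forbidden for each $p\in\cP$. If $L\ge e^{(10/3+21\eta)\sqrt k}$ is an integer, then at least $Le^{-o(\sqrt k)}$ elements of $[L]$ lie in no forbidden class.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{key}, assuming Proposition \ref{sieve}]
Put $\eta=\eps/30$, $P=e^{\eta\sqrt k}$ and $W=\prod_{p\le(1+\eta)\sqrt k}p^2$. Since $B$ is admissible, there is a class modulo $W$ whose elements $n$ satisfy $p^2\nmid n+a$ for all $p\mid W$ and $a\in B$. Write its intersection with $I$ as $\{n_0+Wu:u\in[L]\}$. By \eqref{pnt},
$$L\ge H/W-1\ge\max\left(e^{(10/3+21\eta)\sqrt k},\ P\sqrt x\right).$$
For $p\in\cP$, the $u$ such that $p^2\mid n_0+Wu+a$ for some $a\in B$ fill at most $k$ classes modulo $p^2$. Forbid these, and add further classes to make exactly $k$. Proposition \ref{sieve} leaves at least $Le^{-o(\sqrt k)}$ values of $u$. By \eqref{ap}, the primes $p>P$ rule out at most
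$$k\sum_{P<p\le\sqrt{2x}}\left(\frac L{p^2}+1\right)\ll\frac{kL}P$$
of them, so some value remains.
\end{proof}

\subsection{The sieve}

We now prove Proposition \ref{sieve}. Throughout this subsection $d$ and $d'$ are squarefree products of primes in $\cP$, and sums and products over $p$ run over $\cP$ unless indicated otherwise. We write $\mathbf M$ for the mean value of a periodic function on $\Z$.

Let $\xi_p$ be the indicator function of the forbidden classes modulo $p^2$, and put $g_p=k/p^2$. By the Chinese remainder theorem the $\xi_p$ are independent with respect to $\mathbf M$, and $\mathbf M\xi_p=g_p\le1-\eta$. By \eqref{pnt},
$$\sum_pg_p=o(\sqrt k),\qquad G\coloneqq\prod_p(1-g_p)^{-1}=e^{o(\sqrt k)}.$$
Define
$$f_p=\frac{1-\xi_p}{\sqrt{1-g_p}},\qquad\psi_p=\frac{g_p-\xi_p}{1-g_p},\qquad\psi_d=\prod_{p\mid d}\psi_p,$$
so that
$$f\coloneqq\prod_pf_p=G^{-1/2}\sum_d\psi_d.$$

A \emph{frequency} is an element $\alpha=\sum_p\alpha_p$ of $\R/\Z$ with $\alpha_p\in p^{-2}\Z/\Z$. The components $\alpha_p$ are determined by $\alpha$. Let $d(\alpha)$ be the product of the primes with $\alpha_p\ne0$. Then
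\begin{equation}\label{liouville}
\|\alpha\|\ge d(\alpha)^{-2}\qquad\text{for }\alpha\ne0.
\end{equation}
We have $f(u)=\sum_\alpha\hat f(\alpha)e(\alpha u)$ with $\hat f(\alpha)=\prod_p\hat f_p(\alpha_p)$. As each $\psi_p$ has mean zero, the terms with $d(\alpha)=d$ add up to $G^{-1/2}\psi_d$. Since $\mathbf Mf_p^2=1$ and $\hat f_p(0)^2=1-g_p$, the formula $\mu(\alpha)=|\hat f(\alpha)|^2$ defines a probability measure on frequencies, under which the events $p\mid d(\alpha)$ are independent and have probabilities $g_p$.

We measure the size of $d$ by
$$\Phi(d)=\sum_{p\mid d}(1-g_p)\log p,$$
and for $t=1,2,3,4$ we set
$$\cD_t=\{d:\Phi(d)\le(2/3+t\eta)\sqrt k\},\qquad\cF_t=\{\alpha:d(\alpha)\in\cD_t\}.$$
Each $\cD_t$ is closed under taking divisors. With $\sigma=1/\log^2k$, independence and \eqref{plog} give
\begin{align*}
\log\sum_\alpha\mu(\alpha)e^{\sigma\Phi(d(\alpha))}&\le\sum_pg_p\left(p^{\sigma(1-g_p)}-1\right)\\
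&\le\sigma\sum_{\text{all }p>\sqrt k}\left(\frac k{p^2}-\frac{k^2}{p^4}\right)p^\sigma\log p=\left(\frac23+o(1)\right)\sigma\sqrt k.
\end{align*}
Hence, by Markov's inequality,
\begin{equation}\label{tail}
1-\mu(\cF_1)\le e^{-(\eta-o(1))\sigma\sqrt k}\le1/k.
\end{equation}

Our sieve weight is the square of
$$\lambda(u)=G^{-1/2}\sum_{d\in\cD_2}\psi_d(u)=\sum_{\alpha\in\cF_2}\hat f(\alpha)e(\alpha u).$$
Where $\xi_p=1$ we have $\psi_p=-1$, so the terms $d$ and $pd$ cancel. Only the $d\in\cD_2$ with $p\nmid d$ and $pd\notin\cD_2$ remain. Their sum is independent of $\xi_p$, and they lie outside $\cD_1$ because $\log p\le\eta\sqrt k$. Parseval's identity and \eqref{tail} therefore give
\begin{equation}\label{model}
1-1/k\le\mathbf M\lambda^2\le1,\qquad\mathbf M(\xi_p\lambda^2)\le g_p/k.
\end{equation}

We must transfer these estimates to the interval $[L]$. Put
$$\delta=e^{-(10/3+20\eta)\sqrt k}.$$
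The frequencies in question need not be $\delta$-separated, but they cannot form large clusters.

\begin{lemma}\label{johnson}
An arc of length $\delta$ in $\R/\Z$ contains at most $1+1/\eta$ elements of $\cF_4$.
\end{lemma}

\begin{proof}
Attach to $d$ the vector $v_d=\big((1_{p\mid d}-g_p)\sqrt{\log p}\big)_{p\in\cP}$ in Euclidean space. By \eqref{plog} we have $\sum_pg_p^2\log p\le\sqrt k/3$ for large $k$. The identity
$$s+s'-ss'=(1-g)s+(1-g)s'+g^2-(s-g)(s'-g)$$
then shows, for $d,d'\in\cD_4$, that
\begin{align*}
\log\operatorname{lcm}(d,d')&=\Phi(d)+\Phi(d')+\sum_pg_p^2\log p-\langle v_d,v_{d'}\rangle\\
&\le(5/3+8\eta)\sqrt k-\langle v_d,v_{d'}\rangle.
\end{align*}
Also $|v_d|^2\le\Phi(d)+\sum_pg_p^2\log p\le2\sqrt k$.

Suppose that the arc contains $\ell\ge1$ elements of $\cF_4$. If $\alpha\ne\alpha'$ are two of them, then \eqref{liouville}, applied to $\alpha-\alpha'$, gives
$$\log\operatorname{lcm}(d(\alpha),d(\alpha'))\ge(5/3+10\eta)\sqrt k.$$
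Thus $\langle v_{d(\alpha)},v_{d(\alpha')}\rangle\le-2\eta\sqrt k$. The squared length of the sum of the $\ell$ vectors is therefore at most $2\ell\sqrt k-2\eta\ell(\ell-1)\sqrt k$. This must be non-negative, so $\ell\le1+1/\eta$.
\end{proof}

Let $F(u)=\sum_{\alpha\in\cF_4}c_\alpha e(\alpha u)$. We expand $|F|^2$ and use $|\sum_{u\in[L]}e(\beta u)|\le\min(L,1/\|\beta\|)$. By Lemma \ref{johnson}, for each $\alpha$,
$$\sum_{\substack{\alpha'\in\cF_4\\ \|\alpha-\alpha'\|>\delta}}\frac1{L\|\alpha-\alpha'\|}\ll\frac{\log(1/\delta)}{\eta L\delta}=o(1).$$
Since $2|c_\alpha c_{\alpha'}|\le|c_\alpha|^2+|c_{\alpha'}|^2$, we obtain, uniformly in $F$,
\begin{equation}\label{mean}
\left|\frac1L\sum_{u\in[L]}|F(u)|^2-\mathbf M|F|^2\right|\le\sum_{0<\|\alpha-\alpha'\|\le\delta}|c_\alpha c_{\alpha'}|+o(\mathbf M|F|^2).
\end{equation}
Using the lemma again, the right-hand side is $O(\eta^{-1}\mathbf M|F|^2)$. The frequencies of $\xi_p\lambda$ lie in $\cF_3$, so \eqref{model} yields
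\begin{equation}\label{upper}
\frac1L\sum_{u\in[L]}\sum_p\xi_p(u)\lambda(u)^2\ll\frac1{\eta k}\sum_pg_p=o(1).
\end{equation}
For $\lambda$ itself we need a lower bound, and so cannot afford to lose a constant factor.

\begin{lemma}\label{offdiag}
The sum of $|\hat f(\alpha)\hat f(\alpha')|$ over all $\alpha,\alpha'\in\cF_2$ with $0<\|\alpha-\alpha'\|\le\delta$ is $o(1)$.
\end{lemma}

\begin{proof}
We first show that for $p\in\cP$ and non-zero $\theta\in p^{-2}\Z/\Z$,
\begin{equation}\label{damp}
\sum_{\gamma\in p^{-2}\Z/\Z}|\hat f_p(\gamma)\hat f_p(\gamma+\theta)|\le1-\eta^2/40.
\end{equation}
Let $R=\lceil4/\eta\rceil$. As $p>R$, the points $0,\theta,\dots,R\theta$ are distinct. Hence $|\hat f_p(r\theta)|\le R^{-1/2}\le\sqrt\eta/2$ for some $1\le r\le R$, whereas $\hat f_p(0)\ge\sqrt\eta$. By the Cauchy--Schwarz inequality,
$$\sum_\gamma\left(|\hat f_p(\gamma)|-|\hat f_p(\gamma+\theta)|\right)^2\ge\frac\eta{4R}\ge\frac{\eta^2}{20}.$$
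Expanding the square gives \eqref{damp}.

Now let $\alpha,\alpha'$ be as in the statement. By \eqref{liouville}, $\log d(\alpha-\alpha')\ge(5/3+10\eta)\sqrt k$. The primes $p>3\sqrt k$ have $1-g_p\ge8/9$, so they contribute at most
$$\tfrac98\big(\Phi(d(\alpha))+\Phi(d(\alpha'))\big)\le(3/2+5\eta)\sqrt k$$
to this logarithm. The primes $p\le3\sqrt k$ thus contribute at least $\sqrt k/6$. Divide $\cP\cap[3\sqrt k]$ into $O(1/\eta)$ groups, each lying in an interval of length $\eta\sqrt k$. Some group $J$ contains at least $k^{1/3}$ prime factors of $d(\alpha-\alpha')$. It suffices to fix $J$ and bound the contribution of the pairs with this property.

Write $\alpha=\beta+\gamma$ and $\alpha'=\beta'+\gamma+\theta$, where $\gamma,\theta$ have non-zero components only in $J$, and $\beta,\beta'$ have none there. Then $\beta,\beta'\in\cF_2$, $\|\beta-\beta'-\theta\|\le\delta$, and $\theta$ has at least $k^{1/3}$ non-zero components. Put $b(\beta)=\prod_{p\notin J}|\hat f_p(\beta_p)|$, so that $\sum_\beta b(\beta)^2\le1$. Summing over all $\gamma$ by means of \eqref{damp}, we bound the contribution by
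$$(1-\eta^2/40)^{k^{1/3}}\sum_{\beta,\beta',\theta}\frac{b(\beta)^2+b(\beta')^2}2,$$
the sum being over the triples just described.

The prime number theorem gives $\sum_{p\in J}\log p\le2\eta\sqrt k$, so $\beta'+\theta\in\cF_4$. This frequency determines the pair $(\beta',\theta)$ and lies within $\delta$ of $\beta$. By Lemma \ref{johnson}, each $\beta$ occurs in $O(1/\eta)$ triples. The same holds for each $\beta'$, by considering $\beta-\theta$. The last sum is therefore $O(1/\eta)$, and the lemma follows.
\end{proof}

Combining \eqref{model}, \eqref{mean}, \eqref{upper} and Lemma \ref{offdiag}, we find that
$$\sum_{u\in[L]}\Big(1-\sum_p\xi_p(u)\Big)\lambda(u)^2\ge L/2.$$
The summand is at most $0$ if $u$ lies in a forbidden class. Otherwise every $\psi_d(u)$ is positive, so that $0\le\lambda(u)\le f(u)=G^{1/2}$ and the summand is at most $G$. There are thus at least $L/(2G)$ values of $u$ of the second kind. This proves Proposition \ref{sieve}, and with it Theorems \ref{suff} and \ref{suff-reg}.

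\subsection{A rapidly growing sequence without property \texorpdfstring{$Q$}{Q}}

We turn to Theorem \ref{counter}. Consecutive integers fill out the classes modulo every $p^2$ without repetition, but they are too small. We cut them into blocks, and move each block far to the right by a shift that is close to a multiple of every relevant $p^2$. The few classes that are missed will be filled in afterwards.

Fix a small $\eps>0$, and put
$$W=\prod_{p\le1/\eps}p^2,\qquad k_i=(1+\eps)^i,\qquad I_i=\Z\cap(k_i,k_{i+1}],\qquad X_i=e^{(2-\eps)\sqrt{k_i}}.$$

\begin{lemma}\label{blocks}
For every large $i$ there is an integer $T_i\in[X_i^{1-\eps},X_i]$ such that
\begin{itemize}
\item[(a)] $\|T_i/p^2\|\le1/i$ for every prime $p\le\sqrt{k_i/\eps}$;
\item[(b)] $1+W(T_i+t)$ is squarefree for all but $O(\eps|I_i|)$ of the $t\in I_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $X=X_i$ and $\ell=|I_i|$, so that $\ell\asymp\eps\log^2X$. The number $m$ of primes in (a) is $O_\eps(\sqrt{k_i}/i)$, whence $i^m=X^{o(1)}$. Divide $(\R/\Z)^m$ into $i^m$ cubes of side $1/i$. One cube contains the point $(T/p^2)_p$ for $X^{1-o(1)}$ values of $T\in[X]$. Subtracting the least of these from the others, we find $X^{1-o(1)}$ elements of $[X]$ that satisfy (a).

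For $T\in[X]$, let $\Pi(T)$ be the product of the primes $p>\ell$ such that $p^2\mid1+W(T+t)$ for some $t\in I_i$. Put $D=X^{1/4}$. If $\Pi(T)>D$, then $\Pi(T)$ has either a prime factor above $D$ or a divisor $d\in(D,D^2]$. By \eqref{bigsq}, the first case occurs for $O(\ell WX/D)$ values of $T$. In the second case, $T$ lies in one of at most $\ell^{\omega(d)}$ classes modulo $d^2\le X$. Summing over squarefree $d>D$ with all prime factors above $\ell$, we see that this accounts for at most
$$2X\sum_d\frac{\ell^{\omega(d)}}{d^2}\le\frac{2X}{D^{1/4}}\prod_{p>\ell}\left(1+\frac\ell{p^{7/4}}\right)\le\frac{2X}{D^{1/4}}e^{O(\ell^{1/4})}=X^{15/16+o(1)}$$
values of $T$. We can therefore choose $T_i\in[X^{1-\eps},X]$ satisfying both (a) and $\Pi(T_i)\le D$.

It remains to count the $t\in I_i$ for which some $p^2$ divides $1+W(T_i+t)$. The primes $p\le1/\eps$ give none. The primes $1/\eps<p\le\ell$ give $O(\eps\ell+\pi(\ell))$, by \eqref{ap}. At most $\log X$ primes $p>\ell$ occur, and each gives a single $t$. The total is $O(\eps\ell)$ for large $i$.
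\end{proof}

Let $A'$ consist of the squarefree numbers of the form $1+W(T_i+t)$, with $i$ large and $t\in I_i$. We claim that for every large prime $p$,
\begin{equation}\label{almost}
A'\cap[e^{(2-\eps/2)p}]\text{ misses only }O(\eps p^2)\text{ classes modulo }p^2.
\end{equation}
Consider the $O_\eps(1)$ indices $i$ with $\eps p^2\le k_i$ and $k_{i+1}\le p^2$. These tend to infinity with $p$. The corresponding blocks $I_i$ are disjoint and cover all but $O(\eps p^2)$ elements of $[p^2]$. By (a), the set $T_i+I_i$ meets all but at most $p^2/i=o(p^2)$ of the classes modulo $p^2$ that $I_i$ meets. By (b), discarding the non-squarefree values loses $O(\eps p^2)$ further classes. The map $u\mapsto1+Wu$ permutes the classes modulo $p^2$, and the resulting elements of $A'$ are at most $3We^{(2-\eps)p}$. This gives \eqref{almost}.

Next we supply the missing non-zero classes. Let $y$ be a large power of $11/10$, and let
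$$M=\prod_{y<p\le11y/10}p^2=e^{(1/5+o(1))y}.$$
By the Chinese remainder theorem we can choose $O(\eps y^2)$ classes modulo $M$, all non-zero modulo $p^2$ for every $p\mid M$, whose reductions include every non-zero class missed in \eqref{almost} for each such $p$. Each of these classes has $v=e^{(4/5+o(1))y}$ elements in $(e^y,2e^y]$. By \eqref{ap}, at most $v\sum_pp^{-2}+\sqrt{2e^y}<v$ of these elements fail to be squarefree. Choose one squarefree element from each class. Let $A''$ be the set of all elements so chosen as $y$ varies, and put $A=A'\cup A''\subset\SF$.

For every large $p$, the set $A\cap[e^{(2-\eps/2)p}]$ meets every non-zero class modulo $p^2$. Suppose that $n+a\in\SF$ for all $a\in A$ with $a<n$. Then $p^2\mid n$ for every large prime $p<\log n/(2-\eps/2)$. By \eqref{pnt} this gives
$$\log n\ge\frac{2+o(1)}{2-\eps/2}\log n,$$
which is false for large $n$. So $A$ does not have property $Q$.

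Finally, if the $i$th block contributes to $A'\cap[x]$, then $X_i^{1-\eps}\le x$, and so $k_{i+1}\le(\frac14+O(\eps))\log^2x$. Only the values $y\le\log x$ contribute to $A''\cap[x]$, and they give $O(\eps\log^2x)$ elements in all. Hence
$$|A\cap[x]|\le\left(\tfrac14+O(\eps)\right)\log^2x$$
for all $x\ge1$. Taking $x=a_j$ and $\eps$ small enough proves Theorem \ref{counter}.

\section{Squarefree sums}\label{sums-sec}

This section proves Theorem \ref{sums}. Let $0<\kappa<1$ be a small constant, and let $i_0$ be large in terms of $\kappa$. Implied constants depend on neither. For $i\ge i_0$ put
$$y_i=2^i,\qquad Y_i=2^i/i,\qquad P_i=2^{10i},\qquad k_i=\lfloor\kappa4^i\rfloor,\qquad N_i=e^{1000Y_i}.$$
Let $U_i$ be the set of integers in $(N_i/2,N_i]$ that are congruent to $1$ modulo $p^2$ for all $p\le Y_i$. These sets are disjoint, and $|U_i|\ge N_i^{0.99}$ by \eqref{pnt}.

Let $\mathcal M_i$ be the set of squarefree $d\le N_i^{1/10}$ with at most two prime factors, all larger than $Y_i$; in particular $1\in\mathcal M_i$. For $d\in\mathcal M_i$, the set
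$$U_i(d,r)=\{n\in U_i:n\equiv r\ (\mathrm{mod}\ d^2)\}$$
is a progression with between $N_i^{1/2}$ and $2|U_i|/d^2$ elements, by \eqref{ap}.

For $i\le j$, let $\cP_{ij}$ be the possibly empty set of primes with $\max(y_i,Y_j)<p\le P_i$. By \eqref{pnt},
$$\rho_{ij}\coloneqq\sum_{p\in\cP_{ij}}\frac1{p^2}\ll\frac1{j\max(y_i,Y_j)}.$$
Only $O(\log j)$ indices $i\le j$ have $y_i\ge Y_j$. Summing geometric series, we obtain, for every $j$ and $p$,
\begin{equation}\label{rho}
\sum_{i\le j}k_i\rho_{ij}\ll\kappa Y_j,\qquad\sum_{i\le j}k_i\rho_{ij}^2\ll\frac{\log j}{j^2},\qquad\sum_{i:\,p\in\cP_{ij}}\frac{k_i}{p^2}\ll\kappa.
\end{equation}

\subsection{The random process}

For each odd prime $p$, form a random set $S_p\subset\Z/p^2\Z$ by including one member of each pair $\{r,-r\}$ with $r\ne0$, and either including or omitting $0$. All choices are made by independent fair coins. Give each $n\in U_j$ the initial weight
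$$w_0(n)=\prod_{Y_j<p\le y_j}\left(2\cdot1_{n\bmod p^2\in S_p}\right),$$
which has expectation $1$.

The process runs through stages $i=i_0,i_0+1,\dots$, and stage $i$ consists of $k_i$ steps. We write $w_t$ for the weights after $t$ steps in total, and $Z_t(V)$ for the average of $w_t$ over a set $V$. A step $t$ belonging to stage $i$ begins by testing whether
\begin{equation}\label{test}
Z_{t-1}(U_i)\ge\tfrac12\quad\text{and}\quad Z_{t-1}(U_i(d,r))\le18d^{4/i}\quad\text{for all }d\in\mathcal M_i\text{ and all }r.
\end{equation}
If the test fails, the process halts and the weights never change again. Otherwise we select $x_t\in U_i$ with probability proportional to $w_{t-1}(x_t)$. Writing $\mathbf P_t$ for probability conditional on the sets $S_p$ and on the earlier steps, we then have
\begin{equation}\label{equi}
\mathbf P_t\big(x_t\equiv r\ (\mathrm{mod}\ d^2)\big)\le72d^{-2+4/i}\qquad(d\in\mathcal M_i).
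\end{equation}
This bound is $O(d^{-2})$ when $d\le P_i^2$.

For $j\ge i$ and $n\in U_j$, say that $n$ is \emph{struck} if $p^2\mid n+x_t$ for some $p\in\cP_{ij}$. By \eqref{equi}, this event has conditional probability $\delta_t(n)\ll\rho_{ij}$. We put $w_t(n)=0$ if $n$ is struck, and
$$w_t(n)=\frac{w_{t-1}(n)}{1-\delta_t(n)}$$
if it is not. Weights on $U_j$ with $j<i$ are left alone.

By construction each $w_t(n)$, and hence each $Z_t(V)$, is a non-negative martingale in $t$ with mean $1$. Since $2^{\pi(y_j)}=e^{(1+o(1))Y_j}$, the first estimate in \eqref{rho} shows, for small $\kappa$, that
\begin{equation}\label{wmax}
w_t(n)\le e^{2Y_j}=N_j^{1/500}\qquad(n\in U_j).
\end{equation}

\subsection{A moment estimate}

\begin{lemma}\label{moment}
Let $V=U_j(d,r)$ with $d\in\mathcal M_j$, and let $1\le s\le j$ be an integer. Then for all $t$,
$$\mathbf EZ_t(V)^s\le3^{s\omega(d)}\exp\left(O(s^2j^{-2}\log j)\right).$$
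\end{lemma}

\begin{proof}
Fix $n_1,\dots,n_s\in V$, not necessarily distinct. Let $\mathcal Q_l$ be the set of primes $p\in(Y_j,P_j]$ such that $p^2\mid n_l-n_{l'}$ for some $l'<l$, and put $q_l=|\mathcal Q_l|$. Any $\nu$ distinct classes all lie in $S_p$ with probability at most $2^{-\nu}$. Therefore
$$\mathbf E\prod_lw_0(n_l)\le\prod_l2^{q_l}.$$

Consider a step $t$ in a stage $i\le j$ at which a selection is made. Let $E_l$ be the event that $n_l$ is struck, and put
$$\Delta=\sum_l\delta_t(n_l),\qquad\gamma_l=\mathbf P_t\Big(E_l\cap\bigcup_{l'<l}E_{l'}\Big).$$
We have $\Delta\ll j\rho_{ij}\ll1/Y_j$, so $\Delta\le1/2$. If $n_l$ and an earlier $n_{l'}$ are both struck, then this happens either through a single prime, which lies in $\mathcal Q_l$, or through two distinct primes. Thus \eqref{equi} gives
$$\gamma_l\ll\sum_{p\in\mathcal Q_l\cap\cP_{ij}}\frac1{p^2}+s\rho_{ij}^2.$$
The probability that no $E_l$ occurs is $1-\Delta+\sum_l\gamma_l$, while $\prod_l(1-\delta_t(n_l))\ge1-\Delta$. In conditional expectation, the step therefore multiplies $\prod_lw_{t-1}(n_l)$ by at most $1+2\sum_l\gamma_l$. Our bound for this factor is not random, so we may multiply it over all steps. By \eqref{rho}, with $\kappa$ so small that $2e^{O(\kappa)}\le3$, we obtain
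$$\mathbf E\prod_lw_t(n_l)\le\exp\left(O(s^2j^{-2}\log j)\right)\prod_l3^{q_l}.$$
Here each $3^{q_l}$ may be replaced by $\min(3^{q_l},N_j^{1/500})$. Indeed, we can use \eqref{wmax} for the indices with $3^{q_l}>N_j^{1/500}$ and apply the last estimate to the remaining subsequence, for which the numbers $q_l$ are no larger.

Now fix $n_1,\dots,n_{l-1}$ and let $n_l$ vary over $V$. We have $q_l\le\omega(d)+q'$, where $q'$ counts the primes of $\mathcal Q_l$ that do not divide $d$. Put
$$\beta=j\sum_{p>Y_j}\frac1{p^2}\ll\frac1{Y_j},\qquad u_0=\left\lfloor\frac{\log N_j}{4\log P_j}\right\rfloor.$$
Since $P_j^{2u_0}\le|V|$, a union bound over sets of $u$ primes, together with \eqref{ap}, shows that for $1\le u\le u_0$ the proportion of $n_l$ with $q'\ge u$ is at most $2\beta^u$. Moreover $\beta\le P_j^{-1/10+o(1)}$, so $\beta^{u_0}\le N_j^{-1/40+o(1)}$. The average of $\min(3^{q_l},N_j^{1/500})$ is thus at most
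$$3^{\omega(d)}\Big(1+2\sum_{u\ge1}(3\beta)^u+2\beta^{u_0}N_j^{1/500}\Big)=3^{\omega(d)}\big(1+O(1/Y_j)\big).$$
Averaging over $n_s,n_{s-1},\dots,n_1$ in that order completes the proof.
\end{proof}

\subsection{Completing the construction}

Doob's maximal inequality and Lemma \ref{moment}, with $s=2$ and $d=1$, give
$$\mathbf P\Big(\sup_t|Z_t(U_j)-1|>\tfrac12\Big)\ll\frac{\log j}{j^2}.$$
With $s=j$ they give
$$\mathbf P\Big(\sup_tZ_t(U_j(d,r))>18d^{4/j}\Big)\le2^{-j}j^{O(1)}d^{-4}.$$
Summing over the $d^2$ classes $r$ and over $d\in\mathcal M_j$, we see that the process halts during stage $j$ with probability $O(j^{-2}\log j)$.

Call a selection $x_t$ made in stage $j$ \emph{bad} if one of the following holds:
\begin{itemize}
\item[(i)] $x_t$ equals an earlier selection;
\item[(ii)] $x_t$ or $x_t+1$ is not squarefree;
\item[(iii)] $p^2\mid x_t+a$ for some earlier selection $a$, made in a stage $i\le j$, and some prime $p>\max(P_i,Y_j)$.
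\end{itemize}
By \eqref{test} and \eqref{wmax}, $x_t$ takes any one value with conditional probability at most $N_j^{-0.98}$. Let $0\le a\le N_j$ and $z\ge Y_j$. Using \eqref{equi} for the primes up to $N_j^{1/10}$, and \eqref{bigsq} for the larger ones, we get
$$\mathbf P_t(p^2\mid x_t+a\text{ for some }p>z)\ll z^{-1/2}+N_j^{-1/20}.$$
No prime $p\le Y_j$ can cause (ii), since $x_t\equiv1\pmod{p^2}$. Hence $x_t$ is bad with conditional probability
$$\ll Y_j^{-1/2}+\sum_{i\le j}4^i\left(P_i^{-1/4}Y_j^{-1/4}+N_j^{-1/20}\right)\ll Y_j^{-1/4}.$$
By Markov's inequality, stage $j$ has more than $k_j/2$ bad selections with probability $O(Y_j^{-1/4})$.

These failure probabilities are summable in $j$. If $i_0$ is large, there is therefore an outcome in which the process never halts and each stage $j$ has at most $k_j/2$ bad selections. Fix such an outcome, and let $A$ be the set of selections that are not bad.

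Each $x\in A$ is odd and squarefree, so $2x\in\SF$. Now let $a,x\in A$ come from stages $i\le j$, with $a$ selected first. We check that $p^2\nmid a+x$ for every prime $p$.
\begin{itemize}
\item If $p\le Y_j$, then $a+x\equiv a+1\pmod{p^2}$, and $a+1$ is squarefree.
\item If $Y_j<p\le y_i$, then $a$ and $x$ both reduce to non-zero elements of $S_p$, because they are squarefree and have positive initial weight. Two such elements cannot sum to zero.
\item If $\max(y_i,Y_j)<p\le P_i$, then $p^2\nmid a+x$ because $x$ was not struck when $a$ was selected.
\item If $p>\max(P_i,Y_j)$, then $p^2\nmid a+x$ because $x$ does not satisfy (iii).
\end{itemize}
So $A$ has squarefree sums. If $N_j\le N<N_{j+1}$, then $\log N\asymp2^j/j$ and $\log\log N\asymp j$. As $\kappa$ is now a fixed constant,
$$|A\cap[N]|\ge k_j/2\gg4^j\gg(\log N\log\log N)^2.$$
This proves Theorem \ref{sums}.

\section{Size of admissible sets}\label{admis-sec}

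We end with the proof of Theorem \ref{admis}. Put
$$H=\left\lfloor\frac{\log x}{10\log\log x}\right\rfloor,\qquad z=\sqrt{x/H},\qquad B=\{n\in[x]:p^2\nmid n\text{ for all }p\le z\}.$$
We claim that $B$ is admissible. It misses the zero class modulo $p^2$ for $p\le z$, so let $p>z$. If $p_1,\dots,p_H$ are the first $H$ primes, then $(p_1\cdots p_H)^2\le x^{1/5+o(1)}<z^2$. The Chinese remainder theorem thus provides $r\in[p^2]$ with
$$p_h^2\mid r+(h-1)p^2\qquad(1\le h\le H).$$
None of these $H$ numbers lies in $B$. As $Hp^2>x$, they include every element of $[x]$ that is congruent to $r$ modulo $p^2$. So $B$ misses this class, proving the claim.

Besides $\SF\cap[x]$, the set $B$ contains the distinct numbers $mp^2$ with $z<p\le2z$ and $m\le H/4$ squarefree. Therefore
$$A(x)-|\SF\cap[x]|\gg\frac{Hz}{\log x}\gg\sqrt{\frac x{\log x\log\log x}}.$$
The error term in \eqref{sfx} is of smaller order, and Theorem \ref{admis} follows.

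\end{document}
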